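# A Short Proof of the Decidability of One-way Resynchronizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Krishna, Muscholl and Puppis proved in 2021 that one can decide whether a bounded, regular resynchronizer makes a given non-deterministic two-way transducer order-preserving. Their proof treats bounded-visit transducers by induction on factorization trees, and then reduces the general case to that one. We give a direct proof for all transducers at once. If the cross-width is at most $k$, it suffices to move the origin of each output letter to the $(k+1)$-th largest origin used so far, and boundedness of the cross-width is decided by pumping in a finite automaton. We also recover the full characterization of the bounded-visit case, and lower the complexity of the general problem from EXPSPACE to PSPACE, which is optimal.

## 1 Introduction

Deterministic two-way transducers compute the same word functions as monadic second-order (MSO) transductions [9]. One-way transducers are weaker, and it is natural to ask when they suffice. This question is decidable for functional two-way transducers [10, 2], and undecidable for arbitrary non-deterministic ones [1].

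In Bojańczyk's origin semantics [3], each output letter remembers the input position at which it was produced. One-way behaviour then means that origins never decrease along the output. This is a rigid requirement, which a single misplaced letter violates. Resynchronizers [11, 6] relax it by allowing controlled changes of the origins. A transducer is *one-way resynchronizable* if a bounded, regular resynchronizer can put the origins of all its outputs in order. Bose, Krishna, Muscholl and Puppis [5] characterized this property for bounded-visit transducers, and proved it decidable for all two-way transducers.

In this paper we give a simpler proof of both results. It rests on three observations.

First, the new origins are given by a formula. If the cross-width, a measure of disorder introduced in [5], is at most $k$, we send each output position to the $(k+1)$-th largest origin seen up to that point. Figure 1 shows an example.

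| output position | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| old origin | 6 | 2 | 3 | 4 | 1 | 5 |
| new origin | 1 | 2 | 3 | 4 | 4 | 5 |

*Fig. 1. Here $k=1$. The new origin is the second largest old origin seen so far, or $1$ if there is none.*

Second, the resynchronizer does not have to compute this formula, or to know anything about the run. It may guess the moves, provided that they overlap boundedly, and check that the result is ordered.

Third, a set of steps can be visited by a single run exactly when its elements are pairwise comparable for reachability. This is a regular property, however often the run returns to a position, and it gives the decision procedure.

*Related work and paper overview.* To our knowledge, the only earlier proof is that of [5]. It builds the resynchronizer level by level along a Simon factorization tree, and has to verify an encoding of the run on the output. It then reduces arbitrary transducers to bounded-visit ones with common guess and regular outputs, using closure of resynchronizers under composition. None of these constructions is needed here. From [5] we keep the definitions, the argument that bounded cross-width is necessary, the reachability preorder on steps, the observation that a cycle with many origins creates a wide cross, and the PSPACE lower bound.

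The other close work is by Kuperberg and Martens [13], who showed that containment up to an unknown resynchronizer, a problem studied in [4], is undecidable. They characterized bounded resynchronizers by traversals, and used a greedy labelling to build one resynchronizer for all moves of bounded traversal. Our Lemma 3 is essentially theirs, and our colouring argument is a partially bijective variant of their construction. We prove both in full.

The rule of Figure 1 resembles the folklore method of sorting an almost sorted list through a small buffer. Lemma 7 is an easy instance of the diagonal, or simultaneous unboundedness, problem [8]. Flows, and the search for idempotent flows with productive edges, go back to [2].

Sections 2 and 3 give the definitions and statements. Section 4 prepares the characterization and Section 5 proves it. Sections 6 and 7 deal with decidability and complexity.

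## 2 Preliminaries

The *positions* of a word $u$ of length $n$ form the set $\mathrm{dom}(u)=\{1,\dots,n\}$. Its *cuts* are $1,\dots,n+1$, where cut $c$ separates the positions $y<c$ from the positions $y\ge c$. We add end markers $u(0)={\vdash}$ and $u(n+1)={\dashv}$. For sets of integers, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$.

We use Büchi's theorem [7]: from an MSO formula over words one can compute a deterministic finite automaton that accepts its models, with the values of the free variables marked on the word.

**Two-way transducers.** The model is that of [5]. A *transducer* $T=(Q,\Sigma,\Gamma,\Delta,Q_0,F)$ has a finite set $Q$ of states, each either *right-reading* or *left-reading*. It has right-reading initial states $Q_0$, final states $F$, and a finite set of transitions
$$\Delta\subseteq Q\times(\Sigma\cup\{\vdash,\dashv\})\times\Gamma^*\times Q .$$
A *configuration* on $u$ is a pair of a state and a cut. A *step* on $u$ is a pair $(t,y)$, where $t=(q,a,w,q')\in\Delta$ and $u(y)=a$. It *reads* $y$, outputs $w$, and leads

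- from $(q,y)$ if $q$ is right-reading, and from $(q,y+1)$ otherwise,
- to $(q',y+1)$ if $q'$ is right-reading, and to $(q',y)$ otherwise.

Both ends are required to be configurations. The step is *productive* if $w$ is non-empty. A *run* is a sequence of steps, each starting where the previous one ends. It is *successful* if it leads from $Q_0\times\{1\}$ to $F\times\{n+1\}$.

**Origin semantics.** A *synchronized pair* is a triple $(u,v,f)$ with $u\in\Sigma^*$, $v\in\Gamma^*$ and an *origin map* $f:\mathrm{dom}(v)\to\mathrm{dom}(u)$. It is *order-preserving* if $f$ is non-decreasing.

A successful run on $u$ produces the pair in which $v$ is the concatenation of the outputs of its steps, and $f(x)$ is the position read by the step that outputs $x$. As origins lie in $\mathrm{dom}(u)$, steps on the end markers are not productive. We write $[\![T]\!]_o$ for the set of pairs produced by $T$.

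**Bounded-visit transducers.** A run is *$K$-visit* if it visits each cut at most $K$ times. The transducer $T$ is *bounded-visit* if, for some $K$, each pair of $[\![T]\!]_o$ is produced by a $K$-visit run.

## 3 One-way resynchronizability

### 3.1 Regular resynchronizers

A *regular resynchronizer* $\mathcal R$ [6, 5] has finitely many *input parameters* and *output parameters*. These are sets of positions that annotate the input and the output. The *type* of an output position is its letter together with its annotation. The resynchronizer is specified by MSO sentences $\mathsf{ipar}$ and $\mathsf{opar}$, and by MSO formulas $\mathsf{move}_\tau(y,z)$ and $\mathsf{next}_{\tau,\tau'}(z,z')$ indexed by types.

It relates $(u,v,f)$ to $(u,v,g)$ if the parameters can be chosen so that the following hold, where $\tau_x$ is the type of $x$:

- the annotated input satisfies $\mathsf{ipar}$, and the annotated output satisfies $\mathsf{opar}$;
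- the annotated input satisfies $\mathsf{move}_{\tau_x}(f(x),g(x))$ for every $x\in\mathrm{dom}(v)$;
- the annotated input satisfies $\mathsf{next}_{\tau_x,\tau_{x+1}}(g(x),g(x+1))$ for every $1\le x<|v|$.

We write $\mathcal R(T)$ for the image of $[\![T]\!]_o$ under this relation. The resynchronizer is

- *bounded* if there is $b$ such that, for every annotated input, type $\tau$ and position $z$, at most $b$ positions $y$ satisfy $\mathsf{move}_\tau(y,z)$;
- *partially bijective* if each $\mathsf{move}_\tau$ defines an injective partial function on every annotated input;
- *$T$-preserving* if it relates each pair of $[\![T]\!]_o$ to at least one pair.

### 3.2 Main result

**Definition 1 ([5]).** A transducer $T$ is *one-way resynchronizable* if, for some bounded, $T$-preserving, regular resynchronizer $\mathcal R$, all pairs of $\mathcal R(T)$ are order-preserving.

The two theorems below contain Theorems 1 and 2 of [5], and we keep the numbering of the conditions. Cross-width is defined after the statements, and inversions in Section 4.2.

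**Theorem 1.** *Consider the following conditions on a transducer $T$.*

1. *$T$ is one-way resynchronizable.*
2. *$T$ has bounded cross-width.*
3. *The successful runs of $T$ contain no inversion.*
4. *Some partially bijective, regular resynchronizer witnesses (1).*

*Conditions (1), (2) and (4) are equivalent, and they imply (3). If $T$ is bounded-visit, all four are equivalent.*

**Theorem 2.** *One-way resynchronizability is decidable for arbitrary two-way transducers. In particular, condition (3) is decidable for bounded-visit transducers.*

**Definition 2 (cross-width [5]).** A *cross* of $(u,v,f)$ is a pair of sets $X_1,X_2\subseteq\mathrm{dom}(v)$ with $X_1<X_2$ and $f(X_2)<f(X_1)$. Its *width* is $\min(|f(X_1)|,|f(X_2)|)$. The *cross-width* of a synchronized pair is the largest width of its crosses. That of $T$ is the supremum over $[\![T]\!]_o$.

For example, moving the last input letter to the front gives cross-width $1$, while reversing the input gives unbounded cross-width.

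## 4 Ingredients for Theorem 1

Section 4.1 contains everything needed to relate (1), (2) and (4). Section 4.2 concerns only condition (3), and is not used to decide one-way resynchronizability.

### 4.1 Crosses and traversals

Let $f,g:\mathrm{dom}(v)\to\mathrm{dom}(u)$. When $f$ is changed into $g$, the origins that *traverse* a cut $c$, rightwards and leftwards, are
$$\mathrm{Right}_c=\{f(x): f(x)<c\le g(x)\},\qquad \mathrm{Left}_c=\{f(x): g(x)<c\le f(x)\}.$$
We say that $g$ is *$k$-close* to $f$ if, for every cut, each of these two sets has at most $k$ elements.

Define
$$f_k(x)=\text{the $(k+1)$-th largest element of the set } f([1,x]),$$
with $f_k(x)=1$ if this set has at most $k$ elements. The set grows with $x$, so $f_k$ is non-decreasing. The next lemma is the core of the proof.

**Lemma 1.** *Let $\sigma=(u,v,f)$ be a synchronized pair.*

- *(a) If $\sigma$ has cross-width at most $k$, then $f_k$ is $k$-close to $f$.*
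- *(b) If some non-decreasing $g$ is $k$-close to $f$, then $\sigma$ has cross-width at most $k$.*

*Proof.* (a) Nothing traverses cut $1$, so let $c>1$. Then $f_k(x)\ge c$ holds exactly when $f([1,x])$ has more than $k$ elements $\ge c$. Let $p$ be the least such $x$, or $|v|+1$ if there is none.

The set $\mathrm{Left}_c$ consists of the elements $\ge c$ of $f([1,p-1])$. By the choice of $p$, there are at most $k$ of them.

If $p=|v|+1$, then $\mathrm{Right}_c$ is empty. Otherwise the sets
$$X_1=\{x\le p: f(x)\ge c\},\qquad X_2=\{x\ge p: f(x)<c\}$$
form a cross with $|f(X_1)|>k$. Hence $\mathrm{Right}_c=f(X_2)$ has at most $k$ elements.

(b) Let $(X_1,X_2)$ be a cross with both sets non-empty, and put $c=\min f(X_1)$. If $g<c$ throughout $X_1$, then $f(X_1)\subseteq\mathrm{Left}_c$. Otherwise $g\ge c$ throughout $X_2$, by monotonicity, and $f(X_2)\subseteq\mathrm{Right}_c$. ∎

To obtain partial bijections, we also need each origin to be sent to few places.

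**Lemma 2.** *Let $T$ have cross-width at most $k$, and let $(u,v,f)\in[\![T]\!]_o$. For each $y\in\mathrm{dom}(u)$, the map $f_k$ takes at most $(2k+1)|\Delta|$ values on $f^{-1}(y)$.*

*Proof.* Let $\rho$ be a run producing the pair. At most $|\Delta|$ steps read $y$. So it suffices to fix a productive step $s$ of $\rho$, and to show that $f_k$ takes at most $2k+1$ values on the positions output by the occurrences of $s$.

Write $\rho=\rho_1\gamma s\rho_2$, where $\gamma s$ extends from the first to the last occurrence of $s$. Then $\gamma$ is a cycle, possibly empty, so $\rho_1\gamma\gamma s\rho_2$ is also successful. If the output of $\gamma$ had $2k+2$ distinct origins, then the $k+1$ largest in the first copy and the $k+1$ smallest in the second would give a cross of width $k+1$.

Hence the output of $\gamma s$ has at most $2k+1$ origins. As $x$ ranges over this output, the set $f([1,x])$ changes at most $2k$ times, and so does $f_k(x)$. ∎

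The last lemma says that bounded resynchronizers only relate close origin maps.

**Lemma 3 (cf. [13]).** *For every bounded, regular resynchronizer $\mathcal R$ there is $k$ such that, whenever $\mathcal R$ relates $(u,v,f)$ to $(u,v,g)$, the map $g$ is $k$-close to $f$.*

*Proof.* Let $b$ be the bound of $\mathcal R$. Take a deterministic automaton $\mathcal A_\tau$ for each formula $\mathsf{move}_\tau$, with disjoint state sets, and let $d$ be the total number of states. Fix parameters witnessing that the two pairs are related, and fix a cut $c$.

For an output position $x$, let $w_x$ be the annotated input with $y$ marked at $f(x)$ and $z$ marked at $g(x)$. The automaton $\mathcal A_{\tau_x}$ accepts $w_x$. Let $q_x$ be its state at cut $c$.

Consider the positions $x$ with $f(x)<c\le g(x)$. If two of them satisfy $q_x=q_{x'}$, then the part of $w_{x'}$ before $c$, followed by the part of $w_x$ after $c$, is accepted. This means that $\mathsf{move}_{\tau_x}(f(x'),g(x))$ holds. Keeping $x$ fixed, we see that each state accounts for at most $b$ origins $f(x')$. Thus $|\mathrm{Right}_c|\le bd$.

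For $\mathrm{Left}_c$, use the part of $w_x$ before $c$ and the part of $w_{x'}$ after $c$. So $k=bd$ works. ∎

### 4.2 Flows and inversions

We recall the notions from [2, 5] that occur in condition (3).

**Flows.** Let $\rho$ be a successful run and $I=[i,j)$ a non-empty interval of input positions. A *piece* of $\rho$ on $I$ is a maximal non-empty factor whose steps all read positions of $I$. A piece starts and ends at one of the cuts $i,j$. It does not visit them in between, because two consecutive steps read on opposite sides of the cut at which they meet.

The *flow* of $\rho$ on $I$ is the following graph. Its L-vertices are the visits to cut $i$, and its R-vertices are the visits to cut $j$. On each side the vertices are numbered in run order and labelled by their states. Each piece gives an edge from its start to its end, which is marked *productive* if the piece has non-empty output. Every vertex lies on at most one edge. An edge is *straight* if it joins the two sides.

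Two flows $E,E'$ can be *glued* if the R-vertices of $E$ and the L-vertices of $E'$ carry the same sequence of states. The product $E\cdot E'$ keeps the outer vertices of the glued graph. It has an edge for each path between them, productive if the path uses a productive edge. The product is associative, and the flow on the union of two adjacent intervals is the product of their flows.

**Loops.** An interval is a *loop* of $\rho$ if its flow $E$ satisfies $E\cdot E=E$.

**Definition 3 (inversion [5]).** An *inversion* of $\rho$ consists of loops $I<I'$ and productive straight edges $e,e'$ of their respective flows, such that the piece of $e'$ comes before the piece of $e$ in $\rho$.

**Lemma 4.** *Let $e$ be a straight edge of a flow $E$ with $E\cdot E=E$. Glue $m$ copies of $E$ in a row, and let $\pi$ be the path that gives the edge $e$ of $E^m=E$. Then $\pi$ uses the edge $e$ of every copy.*

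*Proof.* By symmetry, suppose that $e$ leads from the L-vertex $\ell$ to the R-vertex $r$. Fix $h\le m$, and take the longest suffix of $\pi$ that lies in copies $h,\dots,m$. It starts at an L-vertex of copy $h$, so it gives an edge of $E^{m-h+1}=E$ that enters $r$. The only such edge is $e$. Hence the suffix starts at vertex $\ell$ of copy $h$, and its first edge is the edge $e$ of that copy. ∎

The next lemma uses Ramsey's theorem [14]: for every $M$ there is $W$ such that every $M$-colouring of the pairs of a set of at least $W$ elements is constant on the pairs of some four elements.

**Lemma 5.** *For all $T$ and $K$ there is $W$ with the following property. Let a successful $K$-visit run produce $(u,v,f)$, and let $X\subseteq\mathrm{dom}(v)$ satisfy $|f(X)|\ge W$. Then the flow of some loop $I\subseteq[\min f(X),\max f(X)]$ has a straight edge whose piece outputs a position of $X$.*

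*Proof.* The $K$-visit runs of $T$ have finitely many different flows. Let $M$ be their number, and take $W$ from Ramsey's theorem. Colour each pair $y<y'$ in $f(X)$ by the flow on $[y,y')$. We obtain $y_1<y_2<y_3<y_4$ in $f(X)$ such that all six intervals have the same flow $E$. Then $E\cdot E=E$, so $I=[y_1,y_4)$ is a loop.

Choose $x\in X$ with $f(x)=y_2$, and let $\pi$ be the piece on $I$ that outputs $x$. Suppose that its edge joins two L-vertices. The flow on $[y_1,y_2)$ has the same edge. So, from the start of $\pi$, the run returns to cut $y_1$ having read only positions of $[y_1,y_2)$. This is impossible, since $\pi$ reads $y_2$. The same argument with $[y_3,y_4)$ excludes an edge between two R-vertices. ∎

## 5 Proof of Theorem 1

**(4) ⇒ (1).** A partially bijective resynchronizer is bounded, with $b=1$.

**(1) ⇒ (2).** Let $\mathcal R$ witness (1), and take $k$ from Lemma 3. Each $(u,v,f)\in[\![T]\!]_o$ is related to some $(u,v,g)$ with $g$ non-decreasing. This $g$ is $k$-close to $f$, so the cross-width is at most $k$ by Lemma 1(b).

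**(2) ⇒ (4).** Let $T$ have cross-width at most $k$, and put $N=(2k+1)^2|\Delta|$.

*The resynchronizer.* We define $\mathcal R_N$ with input parameters $Y_j,Z_j$ and output parameters $O_j$, for the *colours* $j=1,\dots,2N$. The sentences $\mathsf{ipar}$ and $\mathsf{opar}$ are true, and every formula $\mathsf{next}_{\tau,\tau'}(z,z')$ is $z\le z'$. If the type $\tau$ specifies membership in $O_j$ and in no other output parameter, then $\mathsf{move}_\tau(y,z)$ is
$$
\begin{aligned}
&y\le z\ \wedge\ Y_j\cap[y,z]=\{y\}\ \wedge\ Z_j\cap[y,z]=\{z\} &&\text{if } j\le N,\\
&z\le y\ \wedge\ Y_j\cap[z,y]=\{y\}\ \wedge\ Z_j\cap[z,y]=\{z\} &&\text{if } j>N.
\end{aligned}
$$
For all other types it is false.

In the first line, $z$ is the least element of $Z_j$ with $z\ge y$, and $y$ is the greatest element of $Y_j$ with $y\le z$. Each of them therefore determines the other, whatever the parameters are. The second line is symmetric, so $\mathcal R_N$ is partially bijective. By the choice of $\mathsf{next}$, all pairs in its image are order-preserving. It remains to show that $\mathcal R_N$ is $T$-preserving.

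*Choosing the parameters.* Let $(u,v,f)\in[\![T]\!]_o$ and $g=f_k$. Consider the set of *arrows*
$$\{(f(x),g(x)) : x\in\mathrm{dom}(v)\}.$$
An arrow $(y,z)$ has *source* $y$ and *target* $z$. Its *span* is the closed interval between $y$ and $z$.

If the span contains a position $p$, then
$$y\in\{p\}\cup\mathrm{Right}_p\cup\mathrm{Left}_{p+1}.$$
By Lemma 1(a), this leaves at most $2k+1$ possible sources. By Lemma 2, each source has at most $(2k+1)|\Delta|$ arrows. So every position lies in the spans of at most $N$ arrows.

Colour the arrows with $y\le z$ using $1,\dots,N$, in the order of the left ends of their spans. When an arrow is reached, every earlier span that meets its span contains its left end. There are fewer than $N$ such arrows, so we can choose a colour that none of them has. Colour the arrows with $y>z$ in the same way, using $N+1,\dots,2N$. Distinct arrows of the same colour now have disjoint spans.

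Let $Y_j$ and $Z_j$ be the sets of sources and targets of the arrows of colour $j$. Put $x$ in $O_j$ if its arrow has colour $j$. The $\mathsf{move}$ constraints hold because the spans of each colour are disjoint. The $\mathsf{next}$ constraints hold because $g$ is non-decreasing. Thus $\mathcal R_N$ relates $(u,v,f)$ to $(u,v,g)$.

**(2) ⇒ (3).** Suppose that a successful run $\rho$ has an inversion $(I,e,I',e')$, and let $m\ge1$. Repeat the input factors on $I$ and on $I'$, each $m$ times.

Let $E$ be the flow on $I$. Since $E^m=E$, each edge of $E$ comes from a path through $m$ glued copies of $E$. Concatenating the shifted pieces along this path gives a run on the repeated factor, with the same states and sides at its two ends as the original piece. Substitute these runs for the pieces of $\rho$ on $I$, do the same for $I'$, and shift the remaining steps. The result is a successful run.

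By Lemma 4, the run substituted for the piece of $e'$ produces output in each of the $m$ copies of $I'$. The run substituted for the piece of $e$ comes later, and produces output in each of the $m$ copies of $I$. These outputs form a cross of width at least $m$. As $m$ is arbitrary, (2) fails.

**(3) ⇒ (2), for bounded-visit $T$.** Let $K$ be the visit bound, and take $W$ from Lemma 5. If (2) fails, some successful $K$-visit run produces a cross $(X_1,X_2)$ of width at least $W$.

Apply Lemma 5 to $X_2$ and to $X_1$. Since $f(X_2)<f(X_1)$, we get loops $I<I'$ with productive straight edges $e,e'$, whose pieces output a position of $X_2$ and of $X_1$, respectively. These pieces are disjoint factors of the run, and $X_1<X_2$, so the piece of $e'$ comes first. This is an inversion. ∎

The last inversion lies in a $K$-visit run. So the theorem also holds if condition (3) is read as referring only to $K$-visit runs.

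## 6 Proof of Theorem 2

By Theorem 1, we have to decide whether $T$ has bounded cross-width.

For steps $s,s'$ on an input $u$, write $s\preceq s'$ if some run begins with $s$ and ends with $s'$. This is a preorder. A *certificate* is an input $u$ with two disjoint sets $A,B$ of productive steps, all reading different positions, such that:

- **(C1)** each step of $A\cup B$ occurs in some successful run;
- **(C2)** any two steps of $A\cup B$ are comparable for $\preceq$;
- **(C3)** if $s\in A$ and $s'\in B$, then $s\preceq s'$, and $s'$ reads a smaller position than $s$.

Its *size* is $\min(|A|,|B|)$.

**Lemma 6.** *Let $m\ge1$. Some pair of $[\![T]\!]_o$ has a cross of width at least $m$ if and only if there is a certificate of size at least $m$.*

*Proof.* Suppose that a successful run produces a cross $(X_1,X_2)$. For each origin of $X_1$, choose a position of $X_1$ with that origin, and put the step that outputs it in $A$. Define $B$ from $X_2$ in the same way. Conditions (C1) and (C2) hold because all these steps lie on one successful run. Condition (C3) follows from the definition of a cross.

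Conversely, given a certificate, use (C2) to list $A$ in $\preceq$-order, followed by $B$ in $\preceq$-order. By (C3) the whole list is a $\preceq$-chain, so some run goes from its first step to its last through all the listed steps in order. By (C1), this run extends at both ends to a successful one. The outputs of the listed occurrences of the steps of $A$ and of $B$ form a cross of width $\min(|A|,|B|)$. ∎

Encode $(u,A,B)$ as a word by marking position $y$ with $(t,\mathsf A)$ if $(t,y)\in A$, and with $(t,\mathsf B)$ if $(t,y)\in B$.

A set of steps is a $\Delta$-indexed tuple of sets of positions of ${\vdash}u{\dashv}$. Moreover, $s\preceq s'$ says that $s'$ belongs to every set of steps that contains $s$ and is closed under taking a next step. Hence (C1)–(C3) are expressible in MSO, and we can compute a finite automaton accepting the certificates.

**Lemma 7.** *Suppose that the language of certificates is accepted by a non-deterministic automaton with at most $H$ states. Then $T$ has unbounded cross-width if and only if some certificate has size at least $H$.*

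*Proof.* The forward direction follows from Lemma 6. For the converse, take an accepting computation on a certificate of size at least $H$. Consider the states just before each $\mathsf B$-mark and just after the last one. Two of them coincide, which gives a cycle reading a $\mathsf B$-mark. Likewise there is a cycle reading an $\mathsf A$-mark. The two cycles do not overlap, since all $\mathsf B$-marks precede all $\mathsf A$-marks. Repeating both gives certificates of arbitrarily large size, and Lemma 6 applies. ∎

The condition of Lemma 7 is a non-emptiness test for the automaton equipped with two counters, which count the $\mathsf A$-marks and the $\mathsf B$-marks up to $H$. This proves Theorem 2. ∎

## 7 Complexity

For arbitrary transducers, [5] gives an EXPSPACE upper bound and a PSPACE lower bound, and leaves the gap open. We close it by constructing the automaton of Section 6 directly.

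**Theorem 3.** *One-way resynchronizability of two-way transducers is PSPACE-complete. When it holds, it is witnessed by $\mathcal R_N$ for some $N\le 2^{O(|Q|^2)}|\Delta|$.*

*Proof.* We describe a non-deterministic automaton for the certificates whose states have $O(|Q|^2)$ bits.

*Reachability.* We use Shepherdson's tables [16]. Let $\lambda_i$ be the set of pairs $(p,q)$ such that a possibly empty run leads from $(p,i)$ to $(q,i)$ reading only positions $<i$. Define $\mu_i$ in the same way for positions $\ge i$. End markers count as positions here.

The relations $\lambda_1$ and $\mu_{n+1}$ depend only on $T$. By transitive closure, $\lambda_{i+1}$ is computed from $\lambda_i$ and $u(i)$, and $\mu_i$ from $\mu_{i+1}$ and $u(i)$. The automaton guesses the two tables at each cut and checks these equations, so the guesses are correct in every accepting computation.

When reading position $i$, it therefore knows the reachability relation among the configurations at cuts $i$ and $i+1$. This relation is generated by $\lambda_i$, $\mu_{i+1}$ and the steps reading $i$.

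*Marked steps.* For a marked step $s$ reading a position $<i$, put
$$P_i(s)=\{q : (q,i)\text{ reaches the start of }s\},\qquad S_i(s)=\{q:\text{the end of }s\text{ reaches }(q,i)\}.$$
At cut $i$ the automaton stores the set of all triples $(\mathsf M,P_i(s),S_i(s))$, where $\mathsf M\in\{\mathsf A,\mathsf B\}$ is the mark of $s$. It also stores which configurations at cut $i$ are reachable from an initial one. For $i=1$ these are determined by $Q_0$, $\lambda_1$ and $\mu_1$.

A run between a cut $\le i$ and a cut $\ge i$, in either direction, must visit cut $i$. So the stored data, the marked letter at $i$ and the local reachability relation determine the data at cut $i+1$. For a step $s'$ marked at position $i$, they also determine whether $s'$ is reachable from an initial configuration, and whether $s\preceq s'$ and $s'\preceq s$ hold for each earlier marked step $s$.

The automaton can thus check (C2), (C3) and the reachability of every marked step. It completes (C1) by checking at the end that each stored set $S_{n+1}(s)$ meets $F$.

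*Size.* If $s\preceq s'$, then $P_i(s)\subseteq P_i(s')$ and $S_i(s)\supseteq S_i(s')$. By (C2), the pairs $(P_i(s),S_i(s))$ of a certificate form a chain, so there are at most $2|Q|+1$ of them. We may therefore discard all states with more than $4|Q|+2$ triples. The remaining states have $O(|Q|^2)$ bits, and transitions can be checked in polynomial time.

Lemma 7 now applies with $H=2^{O(|Q|^2)}$. A certificate of size at least $H$ can be guessed letter by letter in polynomial space, with the two counters in binary. Since non-deterministic and deterministic polynomial space coincide [15], the problem is in PSPACE. If there is no such certificate, the cross-width is less than $H$ by Lemma 6, and Section 5 gives the bound on $N$.

*Hardness.* We use the reduction of [5]. Emptiness of two-way automata is PSPACE-hard, since it subsumes emptiness of an intersection of finite automata [12]. Given a two-way automaton for a language $L$, let $T$ read $w\#w'$, check that $w\in L$, and output $w'$ while reading it backwards. Then $T$ has bounded cross-width exactly when $L$ is empty. ∎

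## 8 Conclusions

By Lemma 1, the cross-width of a synchronized pair is exactly the least traversal bound with which its origins can be put in order. This fact involves no transducer, and it replaces the induction on factorization trees of [5]. Combined with the regularity of certificates, it decides one-way resynchronizability of arbitrary two-way transducers in polynomial space.

The question raised in [5] of resynchronizing a transducer into a first-order transduction is not addressed here. Our construction relies on the fact that order preservation can be checked on consecutive output positions, and first-order definability has no evident test of this kind.
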